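# Expanding phantom wormholes reach absolute zero in a finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermodynamics and the final state of an expanding wormhole from the full spherically symmetric Einstein equations with a massless phantom scalar field. The initial data form an explicit class, which contains an open set and arbitrarily small perturbations of the Ellis wormhole. We prove that the trapping horizons remain past, outer and timelike, and that their area increases. The growth exponents depend only on the difference $\Delta$ between the values of the field at the two ends. The surface gravity tends to zero at a finite retarded time, in violation of the third law, if and only if $\Delta>\pi/\sqrt2$. Radial free fall ends at a curvature singularity in finite proper time if and only if $\Delta>\sqrt3\,\pi/2$. The Ellis wormhole has $\Delta=\pi$, so these perturbations of it do not inflate forever.

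---

Traversable wormholes became a subject of systematic study with the work of Morris, Thorne and Yurtsever [1]. The simplest exact example, due to Ellis and Bronnikov [2], is held open by a massless phantom scalar field. It is unstable. In simulations it either collapses or expands, and the expansion is usually described as inflation [3–5]. However, González, Guzmán and Sarbach [4] claim exponential growth only for the duration of their runs, and the time scale they fit agrees with that of the linear instability. To our knowledge the end state of the expansion has not been derived.

The question also matters for thermodynamics. Using Hayward's trapping horizons [6], Martín-Moruno and González-Díaz [7] formulated three laws for wormholes, with entropy equal to a quarter of the area and temperature $-\kappa/2\pi$, where $\kappa$ is the surface gravity. Their second law needs the horizon to be past, which they inferred from test-fluid accretion. Their third law assumes that the horizon stays outer, and it does not say how fast $\kappa$ can approach zero. For black holes, the third law is precisely a statement about finite time [8], and in that form it was disproved by Kehle and Unger [9].

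The aim of this paper is to obtain the wormhole laws from the field equations, with full back-reaction. We first find a set of inequalities which the evolution preserves, and deduce that the horizons are past and outer. We then determine the late-time geometry. This gives a necessary and sufficient condition for the third law, and the fate of freely falling observers. Only $|T|=\kappa/2\pi$ will matter, so nothing depends on the sign given to the temperature.

We set $G=c=\hbar=1$ and normalize the field so that $R_{ab}=-2\partial_a\phi\,\partial_b\phi$ and $\Box\phi=0$. Write

$$ds^2=-4f\,du\,dv+r^2d\Omega^2,\qquad p=r\phi_v,\qquad q=-r\phi_u, \tag{1}$$

where subscripts $u,v$ denote derivatives. The field equations are

$$(r^2)_{uv}=-2f, \tag{2}$$

$$(r_v/f)_v=\frac{p^2}{fr},\qquad (r_u/f)_u=\frac{q^2}{fr}, \tag{3}$$

$$p_u=\frac{r_vq}{r},\qquad q_v=\frac{r_up}{r}, \tag{4}$$

$$(\log f)_{uv}=-2W,\qquad W=\frac{pq-f-r_ur_v}{r^2}. \tag{5}$$

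They are invariant under $u\leftrightarrow v$, $\phi\to-\phi$, which exchanges the two ends. The Ricci scalar is $-2pq/(fr^2)$. The Misner–Sharp energy satisfies

$$2E=r\Big(1+\frac{r_ur_v}{f}\Big),\qquad 2E_u=\frac{r_vq^2}{f},\qquad 2E_v=\frac{r_up^2}{f}. \tag{6}$$

The surface gravity of Ref. [6] is $\kappa=-r_{uv}/2f=E/r^2$, which equals $1/2r$ on a trapping horizon. The Ellis wormhole is $f=1$, $re^{i\phi}=a+i(v-u)$.

The key quantity is the scalar

$$N=r^3|\nabla\phi|^2-2E=\frac{r^3W}{f},$$

which vanishes on the Ellis solution. Define also

$$L=\frac{rp}{f},\qquad \bar L=\frac{rq}{f},\qquad A=\frac{fL_v}{r},\qquad \bar A=\frac{f\bar L_u}{r}. \tag{7}$$

Differentiating $N=qL-(rr_u)(r_v/f)-r$ with Eqs. (2)–(4), and using the symmetry, gives

$$N_v=qL_v=\bar LA,\qquad N_u=p\bar L_u=L\bar A. \tag{8}$$

Next, $A=p_v+p(\log r)_v-p(\log f)_v$, so

$$A_u=f\Big(\frac{r_v}{f}\Big)_v\frac qr+r_v\Big(\frac qr\Big)_v+\frac{r_v^2q}{r^2}+p(\log r)_{uv}+2Wp .$$

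The first four terms equal $r^{-2}$ times $p^2q$, $\;r_ur_vp-r_v^2q$, $\;r_v^2q$ and $-(f+2r_ur_v)p$, respectively. They add up to $Wp$, and hence

$$A_u=\frac{3fp}{r^3}N,\qquad \bar A_v=\frac{3fq}{r^3}N. \tag{9}$$

Linearized about the Ellis solution, these equations give a wave equation for $N$ with the potential $-3a^2/r^4$ familiar from the stability analysis [4]. What we shall use is that they are exact, with positive coefficients whenever $p,q>0$.

We pose smooth data on the null hypersurfaces $u=0$, $v\ge0$ and $v=0$, $u\ge0$, with $u$ and $v$ affine, so that $f=f_0$ is constant on both. The transverse derivatives on these rays follow from Eqs. (2) and (4). We call the data *admissible* if:

(a) on the initial sphere $u=v=0$ one has $r_u\ge0$, $r_v\ge0$ and $N>0$;

(b) on both rays $p,q>0$, and $N$ is nondecreasing;

(c) $L$ is bounded on $u=0$, and $\bar L$ is bounded on $v=0$.

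Thus the initial sphere is a throat or is weakly past trapped, the gradient of $\phi$ is spacelike, and the scalar charges are finite. Examples are constructed near the end of the paper.

From now on the data are admissible. Constants may depend on the data, $X\sim Y$ means $X/Y\to1$, and $X\asymp Y$ means that $X/Y$ lies between two positive constants.

On $u=0$ we have $L_v\ge0$ and $r_{vv}=f_0^2L^2/r^3>0$. So $r_v$ increases to a finite positive limit, which we make equal to 1 by rescaling $v$. We rescale $u$ in the same way. Then on $u=0$

$$r=v+O(1),\qquad rr_v=v+O(1),\qquad p=O(1/v),\qquad \phi=\phi_++O(1/v), \tag{10}$$

and similarly on $v=0$, with a limit $\phi_-$. Put

$$\Delta=\phi_+-\phi_-,\qquad k=2\Delta/\pi .$$

Two facts about the data are needed. First, $e=r_v^2+p^2$ satisfies $(r^2)_{vv}=2e$ and $e_v=2f_0pL_v/r\ge0$ on $u=0$, and $e\to1$. Let $e_+$ and $e_-$ be the values of $r_v^2+p^2$ and $r_u^2+q^2$ on the initial sphere. Since $N>0$ there,

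$$f_0<pq-r_ur_v\le\sqrt{e_+e_-}\le1. \tag{11}$$

Second, $k>1$. To see this, let $\gamma=\arg(r_v+ip)\in(0,\pi/2]$ on $u=0$. From $\cot\gamma=rr_v/(f_0L)$ and $L_v\ge0$ we get $(\cot\gamma)_v\le\phi_v/\sin^2\gamma$, that is, $-\gamma_v\le\phi_v$. As $\gamma\to0$, its initial value obeys $\gamma_+\le\phi_+-\phi(0,0)$. Likewise $\gamma_-\le\phi(0,0)-\phi_-$ on the other ray. Finally, $pq>r_ur_v$ means $\gamma_++\gamma_->\pi/2$.

Let us now evolve the data. Local existence is standard [10]. On any rectangle $[0,u]\times[0,v]$ where $N,p,q>0$, Eq. (9) gives $A,\bar A\ge0$. Therefore

$$L(u,v)\ge L(u,0)>0,\qquad \bar L(u,v)\ge\bar L(0,v)>0,\qquad N(u,v)\ge N(0,0)>0 .$$

By continuity, $N$, $p$ and $q$ never vanish. It follows that $\phi_-<\phi<\phi_+$ and, by Eq. (5), that $f$ is nonincreasing in each variable.

Integrating Eq. (2),

$$rr_u=(rr_u)(u,0)-\int_0^vf\,dv'\ge e_-u-f_0v,\qquad rr_v\ge e_+v-f_0u, \tag{12}$$

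and $r^2\ge r^2(0,0)+e_-u^2+e_+v^2-2f_0uv$. With $R=\sqrt{u^2+v^2}$, Eqs. (10)–(12) show that $r\asymp1+R$ and that $r_u,r_v$ are bounded.

Since $q_v=r_u\phi_v$ and $\phi_v>0$, we have $q\le q(u,0)+\Delta\sup|r_u|$. So $q$ is bounded, and so is $p$. Hence $W=O((1+R)^{-2})$ and

$$|(\log f)_u|\le\frac{C}{1+u},\qquad |(\log f)_v|\le\frac{C}{1+v}. \tag{13}$$

Equations (2), (4) and (5) are a semilinear wave system for $(r,\phi,\log f)$. Its solutions continue as long as these functions stay bounded in $C^1$ and $r$ stays away from zero. The solution therefore exists on the whole quadrant $u,v\ge0$.

By Eq. (13), $f$ has a positive lower bound on each ray $u=$ const. Along it $rr_u$ decreases strictly, from a nonnegative value to $-\infty$. So $r_u=0$ defines a single smooth horizon $H$, given by $v=h(u)$. Equations (2) and (3) yield $h'=q^2/f>0$, so $H$ is timelike.

By Eqs. (11) and (12), $r_u\le0$ and $r_v\le0$ can hold together only at $u=v=0$. Everywhere else on $H$ we thus have $r_v>0$ and $dr/du=r_vh'>0$. On $H$ we also have $E=r/2$, which gives Hayward's first law $dE=\kappa\,d(4\pi r^2)/8\pi$ with no work term. The same holds for the horizon $r_v=0$ of the other end. We have obtained a second law with no assumption on the later evolution:

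*Admissible data have a regular development on the whole quadrant, containing no future trapped sphere. Each end has one trapping horizon. It is timelike, outer and, beyond the initial sphere, past. Its entropy $\pi r^2$ increases strictly.*

To discuss the third law we need the late-time geometry. The first step is to show that $b=\lim_{s\to\infty}f(s,s)$ vanishes.

Suppose instead that $0<b<1$. Then $f\ge b$ everywhere, and Eq. (5) gives $\iint W\,du\,dv=\frac12\log(f_0/b)<\infty$. Put $u=e^{\eta-y}$ and $v=e^{\eta+y}$. For bounded $y$ and $\eta\to\infty$, Eqs. (2) and (10) give

$$rr_u=u-bv+o(R),\qquad rr_v=v-bu+o(R),\qquad r^2=R^2-2buv+o(R^2).$$

Consequently $4uv(f+r_ur_v)/r^2\to(1-b^2)/D^2$, where $D=\cosh2y-b$. Equations (8) and (9), with $A,\bar L_u\ge0$ and $W>0$, imply

$$N_{uv}\ge\frac{3pq}{r^2}N\ge\frac{3(f+r_ur_v)}{r^2}N.$$

Therefore, uniformly for bounded $y$,

$$N_{\eta\eta}-N_{yy}\ge(V-o(1))N,\qquad V=\frac{3(1-b^2)}{D^2}. \tag{14}$$

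The function $g=D^{-1/2}$ decays exponentially and satisfies

$$g''+Vg=(1+4b/D)\,g .$$

Hence $\int(g'^2-Vg^2)<-\int g^2$. Cutting $g$ off, we see that on some interval $[-Y,Y]$ the positive Dirichlet ground state $\psi$ obeys $\psi''+V\psi=\mu\psi$ with $\mu>1$.

Following Kaplan's eigenfunction method [11], let $n(\eta)=\int N\psi\,dy$. Integration by parts gives $\int N_{yy}\psi\ge\int N\psi''$, because $N>0$ and $\psi'(Y)<0<\psi'(-Y)$. So $n''\ge n$ for large $\eta$. Since $n>0$ and $n'\ge0$, it follows that $n\ge ce^\eta$ with $c>0$.

But $W\ge bN/r^3$, $\;du\,dv=2e^{2\eta}d\eta\,dy$, and $r\asymp e^\eta$ for $|y|\le Y$. Thus $\iint W\ge c'\int^\infty ne^{-\eta}d\eta=\infty$, a contradiction. This proves $b=0$.

The second step turns this decay into a precise profile. Define

$$\varepsilon(s)=\sup_{0<\lambda\le1}\sqrt\lambda\,f(\lambda s,\lambda s).$$

This function is nonincreasing and tends to zero, while $\sqrt s\,\varepsilon(s)$ is nondecreasing. In particular $\int_0^s\varepsilon\le2s\,\varepsilon(s)$, and $1/s=O(\varepsilon(s))$ for $s\ge1$.

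From here on $s=\min(u,v)$, so that $f\le\varepsilon(s)$. Then

$$\int_0^vf\,dv'\le2v\,\varepsilon(s),\qquad \int_0^u\!\!\int_0^vf\le4R^2\varepsilon(R).$$

For $R\ge1$, Eqs. (2) and (10) now give

$$r=R\,[1+O(\varepsilon(R))],\qquad r_u=\frac uR+O(\varepsilon(s)),\qquad r_v=\frac vR+O(\varepsilon(s)). \tag{15}$$

The wave equation (4) can be written $2(r^2\phi)_{uv}=((r^2)_u\phi)_v+((r^2)_v\phi)_u$. Integrate it over $[0,u]\times[0,v]$, and use Eq. (10), the bound on $\iint f$ and the boundedness of $\phi$. The result is

$$R^2\phi=\frac{u^2\phi_-+v^2\phi_+}{2}+\int_0^uu'\phi(u',v)\,du'+\int_0^vv'\phi(u,v')\,dv'+O(R^2\varepsilon(R)). \tag{16}$$

Direct integration shows that $\phi^*=\phi_-+k\arctan(v/u)$ solves this equation with no error term.

Let $\chi=\phi-\phi^*$, and let $S$ be the supremum of $|\chi|/\varepsilon(R)$ over $0<R\le\Lambda$, which is finite. At $(u',v)$ we have $|\chi|\le S\varepsilon(R)\sqrt{R/u'}$, and similarly at $(u,v')$. The two integrals of $\chi$ therefore add up to at most

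$$\tfrac23S\varepsilon(R)\sqrt R\,(u^{3/2}+v^{3/2})\le\tfrac45S\,R^2\varepsilon(R).$$

Hence $S\le\frac45S+C$ with $C$ independent of $\Lambda$, and $\chi=O(\varepsilon(R))$.

For $u\ge1$, write $q=q(u,0)+\int_0^vr_u\phi_v\,dv'$. The first term is $O(1/u)$. In the integral we make two replacements, each with an error $O(\varepsilon(u))$.

First we replace $r_u$ by $u/R$. The error bound uses $\phi_v\le C/u$ for $v'\le u$, and $\int|\phi_v|\,dv'\le\Delta$ for $v'\ge u$. Then we replace $\phi$ by $\phi^*$, integrating the term in $\chi_v$ by parts and using that $u/R$ is monotone and at most 1. The remaining integral is $kv/R$. With the symmetric argument,

$$q=\frac{kv}{R}+O(\varepsilon(u)),\qquad p=\frac{ku}{R}+O(\varepsilon(v)). \tag{17}$$

For $u\le1$ or $v\le1$, the corresponding estimate follows from boundedness.

Equations (15) and (17) give $W=(k^2-1)uv/R^4+O(\varepsilon(s)/R^2)$. Integrating Eq. (5), we find for $u,v\ge1$

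$$u(\log f)_u=-(k^2-1)\frac{v^2}{R^2}+O(\varepsilon(u)),\qquad v(\log f)_v=-(k^2-1)\frac{u^2}{R^2}+O(\varepsilon(v)). \tag{18}$$

On the diagonal, $d\log f/d\log s\to1-k^2<0$. So $\varepsilon(s)=O(s^{-\delta})$ for some $0<\delta\le\frac12$. The errors in Eq. (18) are then integrable against $du/u$ and $dv/v$, and we conclude:

*There is a constant $K>0$ such that, as $s=\min(u,v)\to\infty$,*

$$r=R\,[1+O(s^{-\delta})],\qquad \phi=\phi_-+k\arctan\frac vu+O(s^{-\delta}),$$

$$f=K\left(u^{-2}+v^{-2}\right)^{(k^2-1)/2}[1+O(s^{-\delta})]. \tag{19}$$

The leading terms form an exact self-similar solution with plane symmetry, a phantom counterpart of the solutions of Tabensky and Taub [12]. Apart from the scale $K$, only $\Delta$ is remembered.

We can now read off what a distant observer sees. As $v\to\infty$ at fixed $u$, we have $f\to f_+(u)>0$, $\;r_v\to1$ and $r_u\to-f_+$. Also $q\to q_+(u)=k+O(u^{-\delta})$. The metric tends to $-dt^2-2\,dt\,dr+r^2d\Omega^2$, where the Bondi retarded time $t$ obeys

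$$\frac{dt}{du}=2f_+=2Ku^{1-k^2}[1+O(u^{-\delta})]. \tag{20}$$

By Eq. (6) and dominated convergence, the Bondi mass $M=\lim_{v\to\infty}E$ exists and satisfies $2M_u=q_+^2/f_+$. Thus $2M\sim u^{k^2}/K$.

The horizon is located by $\int_0^hf\,dv=u+O(1)$. For any fixed $B$, the range $v\le Bu$ contributes only $o(u)$ to the integral, so $h/u\to\infty$. On $v\ge Bu$ we have $f=Ku^{1-k^2}[1+O(B^{-2})+o(1)]$. Letting $B\to\infty$, the horizon radius satisfies

$$r_H\sim h\sim u^{k^2}/K\sim2M. \tag{21}$$

Label each sphere of $H$ by the time $t$ at which its outgoing light reaches infinity. By Eq. (20), $t$ has a finite limit $t_*$ exactly when $k^2>2$. Eliminating $u$, we obtain asymptotically

$$\kappa=\frac1{2r_H}\propto\begin{cases}t^{-k^2/(2-k^2)},&k^2<2,\\[2pt] e^{-t/K},&k^2=2,\\[2pt] (t_*-t)^{k^2/(k^2-2)},&k^2>2.\end{cases} \tag{22}$$

For a past horizon, retarded time plays the role that advanced time plays in Israel's formulation [8]. The third law therefore takes the following sharp form:

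*For admissible data the surface gravity always tends to zero. It needs an infinite retarded time to do so if and only if $\Delta\le\pi/\sqrt2$. If $\Delta>\pi/\sqrt2$, the temperature tends to zero, and the entropy and Bondi mass diverge, at a finite retarded time.*

This failure differs from that of Ref. [9], since no degenerate horizon of finite area forms. The horizon stays outer, as Ref. [7] assumes, but runs off to infinite radius while null infinity ends at $t_*$. The choice of clock matters. Proper time along $H$ obeys $d\tau_H=2q\,du$, so $\tau_H\sim2ku$ and $\kappa\propto\tau_H^{-k^2}$. By that clock absolute zero is never attained.

Let us turn to freely falling observers. Radial light rays are future complete, because $f$ is bounded below along each of them. A radial timelike geodesic with proper time $\tau$ satisfies

$$4f\dot u\dot v=1,\qquad \ddot u=-(\log f)_u\dot u^2,\qquad \ddot v=-(\log f)_v\dot v^2 .$$

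If it is future inextendible, both $u$ and $v$ tend to infinity. Indeed, if $u$ were bounded, Eq. (13) would give $\dot u\asymp1$ and $f\asymp1$. Then $\tau$, $\dot v$ and $v$ would be bounded too, and the geodesic could be extended.

Put $\xi=u/\dot u>0$ and $\zeta=v/\dot v>0$. The geodesic equations and Eq. (18) give

$$\dot\xi=1+u(\log f)_u,\qquad \dot\zeta=1+v(\log f)_v,\qquad \dot\xi+\dot\zeta=3-k^2+O(s^{-\delta}). \tag{23}$$

If $k^2>3$, positivity of $\xi+\zeta$ forces $\tau$ to have a finite limit $\tau_*$. Whenever $\tau_*$ is finite, $\xi$ and $\zeta$ tend to zero, because their derivatives are bounded while $\int d\tau/\xi$ and $\int d\tau/\zeta$ diverge.

If $k^2\le3$ and $\tau_*$ were finite, Eq. (23) would thus give $\xi+\zeta\le C(\tau_*-\tau)s^{-\delta}$. Since $\dot s/s\ge1/(\xi+\zeta)$, we would have

$$-\frac{d}{d\tau}s^{-\delta}\ge\frac{\delta}{C(\tau_*-\tau)} .$$

This is impossible, because the right side is not integrable. So the geodesic is complete when $k^2\le3$.

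For $k^2>3$ the curvature is unbounded along the geodesic. Choose $B>1$ with $1+B^2\ge2(k^2-1)$. If $v\ge Bu$ at all late times, Eq. (18) gives $\dot\zeta>0$ eventually, contradicting $\zeta\to0$. The case $u\ge Bv$ is symmetric. So $B^{-1}\le v/u\le B$ at a sequence of times tending to $\tau_*$. At those times Eqs. (17) and (19) give $pq/(fr^2)\asymp s^{k^2-3}\to\infty$. We have proved:

*For admissible data with $\Delta\le\sqrt3\,\pi/2$, all radial timelike geodesics in the quadrant are future complete. If $\Delta>\sqrt3\,\pi/2$, every one of them ends in finite proper time, with $r\to\infty$ and with unbounded Ricci scalar.*

For reflection-symmetric data the central curve $u=v$ is such a geodesic, with $d\tau=2\sqrt f\,du$. By Eq. (19), its areal radius grows as

$$r\propto\begin{cases}\tau^{2/(3-k^2)},&k^2<3,\\[2pt] e^{H_0\tau}\quad(H_0>0),&k^2=3,\\[2pt] (\tau_*-\tau)^{-2/(k^2-3)},&k^2>3.\end{cases} \tag{24}$$

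Eternal exponential growth occurs for just one value of $\Delta$.

It remains to exhibit admissible data. For $\pi/2<\Delta\le\pi$ and $0<f_0<-\cos\Delta$, take

$$re^{i\phi}=a+ve^{i\Delta/2}\ \text{ on } u=0,\qquad re^{i\phi}=a+ue^{-i\Delta/2}\ \text{ on } v=0. \tag{25}$$

Equation (3) holds. On $u=0$, both $L=a\sin(\Delta/2)/f_0$ and $N=a(-\cos\Delta-f_0)/f_0>0$ are constant. With $d=a\cos(\Delta/2)\ge0$, we have there $rr_v=v+d$ and $rr_u=d-f_0v$. Hence

$$qL=N+\frac{a^2+dv+d(v+d)/f_0}{r}>0 .$$

The other ray is symmetric, so these data are admissible, and every regime in Eqs. (22) and (24) occurs.

For $\Delta=\pi$ the data (25) tend to those of the Ellis wormhole as $f_0\to1$. They have $k=2$, and so

$$\kappa\propto(t_*-t)^2,\qquad M\propto(t_*-t)^{-2},\qquad r|_{u=v}\propto(\tau_*-\tau)^{-2},$$

however small $1-f_0$ may be.

No fine tuning is involved. These last data have $q\ge1-f_0$ on $u=0$. Increase $r_u$ and $r_v$ slightly on the initial sphere, and let $L_v$ be a small positive multiple of $(1+v)^{-2}$, and likewise on the other ray. All the inequalities then hold with a margin. By the ordinary differential equations (2)–(4) on the rays, they survive small changes of the corner values, and of $(1+v)^2L_v$ and $(1+u)^2\bar L_u$ in the supremum norm. So the admissible data contain an open set, and on it $\Delta$ is close to $\pi$.

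The perturbation can also be confined to a bounded part of a Cauchy surface. With $Z=re^{i\phi}$, Eqs. (2) and (4) combine into $Z_{uv}=WZ$. Wherever $f_u=f_v=0$, Eqs. (3) and (7) read $Z_{vv}=iAe^{i\phi}$ and $Z_{uu}=-i\bar Ae^{i\phi}$.

On the slice $u+v=0$, put $x=v-u$ and fix the gauge by $f=1$, $f_u=f_v=0$. Let $w(x)\ge0$ be smooth, even and supported in $[-1,1]$, with $w(0)>0$. For small $\sigma>0$, solve

$$2Z_x=Z_v-Z_u,\qquad 2(Z_v)_x=i\sigma wp\,e^{i\phi},\qquad 2(Z_u)_x=i\sigma wq\,e^{i\phi}, \tag{26}$$

starting from $Z=a$ and $Z_v=\overline{Z_u}=\nu+i\sqrt{1+\nu^2}$ at $x=0$. This system conserves $\mathrm{Re}(\overline{Z_u}Z_v)=r_ur_v-pq=-1$, so $N=0$ on the slice. The constraints therefore hold, with $A=\sigma wp$ and $\bar A=\sigma wq$. For $\sigma=\nu=0$ we recover the Ellis data.

To first order in $\sigma$ and $\nu$,

$$\mathrm{Im}(\overline{Z_u}Z_v)\big|_{x=1}=2\nu-\sigma\int_0^1\frac{ax\,w}{a^2+x^2}\,dx .$$

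By the implicit function theorem, this quantity vanishes exactly for some small $\nu(\sigma)>0$. Then $Z_u$ and $Z_v$ are constant and antiparallel for $x\ge1$, and by reflection for $x\le-1$. The solution is thus exactly an Ellis wormhole, of radius close to $a$, in the regions $u\le-\frac12$ and $v\le-\frac12$.

In the future of the slice, the linear system (8), (9) keeps $N$, $A$ and $\bar A$ nonnegative while $p,q>0$. The monotonicity of $L$ and $\bar L$ in turn keeps $p,q>0$, and Eq. (5) gives $f\le1$.

Consider the strip $|u|\le\frac12$. For small $\sigma$, continuous dependence on the data gives existence up to $v=2$. For $v\ge2$, Eq. (2) gives $(r^2)_v\ge(r^2)_v(-\frac12,v)-2\ge v$, so $r\asymp v$. As before, $r_u$, $r_v$ and $q$ are bounded. Equation (4) then gives $p=O(1/v)$, so $W=O(v^{-2})$, and $\log f$ and its first derivatives are bounded.

Hence the solution fills the strip, $L$ is bounded there, and $\phi_+$ is independent of $u$. The strip $|v|\le\frac12$ is symmetric. At the origin $r_u=r_v=\nu>0$ and $N_u,N_v>0$. The rays leaving a slightly later central sphere therefore carry admissible data, and $\Delta\to\pi$ as $\sigma\to0$. Since $\pi$ exceeds both thresholds:

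*There are arbitrarily small perturbations of the Ellis Cauchy data, whose development is exactly Ellis near both spatial infinities, for which the third law fails in retarded time and radial free fall ends at a curvature singularity.*

A wormhole growing without bound in finite time, the "big trip", was proposed by González-Díaz [13] on the basis of test-fluid accretion in a phantom cosmology. Faraoni and Israel [14] disputed that argument. Our setting is different and does not decide their disagreement, but it shows that such growth occurs with full back-reaction and asymptotically flat ends.

Exact expanding wormholes are also known. The borderline case $f_0=-\cos\Delta$ of Eq. (25), which has $N=0$, is the phantom Roberts solution studied by Maeda [15]. Future singularities were found by Sushkov and Kim [16] for a field with an exponential potential, and by Koga et al. [17] under an assumption of self-similarity. Here self-similarity is derived, for a class of data containing an open set.

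Our results are classical and spherically symmetric, and concern the massless field. We have not shown that every expanding perturbation of an Ellis–Bronnikov wormhole becomes admissible. In particular, the Gaussian pulses of Refs. [3, 4] need not satisfy (a)–(c). If they end in the same way, longer simulations of the massless symmetric wormhole should show the exponential growth giving way to $r\propto(\tau_*-\tau)^{-2}$.
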